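\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{{\rm av}}

\title{\bf Stability of the M\'ezard-Parisi solution beyond the Hessian:
a variational inequality for every $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian variational free energy of M\'ezard and Parisi, with any number
of steps of replica symmetry breaking, is proved to be a lower bound on the
quenched free energy of a random manifold. This holds for every number $N$ of
components, every dimension $D$ and every Gaussian potential with stationary
increments, periodic ones included. The best bound is reached at a unique
solution of the equation of state. Its Hessian has no negative eigenvalue,
whether the breaking is discrete, continuous or mixed.
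\end{abstract}

\centerline{\bf R\'esum\'e}
\medskip
{\small On d\'emontre que l'\'energie libre variationnelle gaussienne de
M\'ezard et Parisi minore l'\'energie libre d'une vari\'et\'e al\'eatoire,
quels que soient $N$, $D$ et le sch\'ema de brisure. La meilleure borne est
atteinte en une solution unique de l'\'equation d'\'etat, dont la Hessienne
n'a aucune valeur propre n\'egative.}

\section{Introduction}

Directed polymers, interfaces and vortex lattices in disordered media are
modelled by an elastic manifold of dimension $D$, with $N$ transverse
components, in a random potential. A standard tool for all of them is the
Gaussian variational method with replica symmetry breaking of M\'ezard and
Parisi \cite{MP} (MP). It becomes exact at $N=\infty$, but it is mostly used
at $N=1$ or $2$, for instance in the theory of the Bragg glass \cite{GL}.
There its status has been unclear. The Gibbs-Bogoliubov inequality behind it
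is proved for an integer number $n$ of replicas. At $n=0$ one maximizes the
trial free energy instead of minimizing it, and the outcome has been judged by
comparison with special cases \cite{MP2,SN}.

The existing justifications concern small fluctuations or infinite $N$.
Carlucci, De Dominicis and Temesv\'ari \cite{CDT} (CDT) constructed the
Hessian for $R$ steps of breaking and proved that the continuous solution
appropriate to $D<2$ is marginally stable. They left $D>2$ for later work.
Particular one-step and continuous solutions are analysed in
\cite{Gold,FS,LMW}. More recently Ben Arous and Kivimae \cite{BK1,BK2,BK3}
proved the MP free energy in the limit $N\to\infty$. Their upper bound on
$\ln Z$ rests on Guerra's interpolation \cite{Guerra}. That argument uses a
convexity of the correlator which fails for periodic potentials, and it does
not produce the Gaussian-averaged correlator of the finite $N$ method.

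Two results are obtained here.
\begin{itemize}
\item[$(i)$] For every $N$, $D$ and temperature, the quenched free energy is
at least the variational free energy of every MP trial state. Thus the
fluctuations around the MP solution, of whatever size, can only raise the free
energy. The precise statement is (\ref{main}). Its proof uses neither
continuation in $n$ nor convexity of the correlator.
\item[$(ii)$] The MP state giving the best bound is unique. All its Hessian
eigenvalues are non-negative, in any dimension and for any pattern of
breaking. The precise statement is (\ref{stab}).
\end{itemize}
The main result is $(i)$. Its proof borrows Ruelle's cascades \cite{Ruelle},
used as in \cite{Guerra,ASS}, and a heat flow in the spirit of Polchinski
\cite{Pol}. The new point is that, along a suitable flow, the derivative of
the error of the variational formula is minus the mean square of a cyclic sum
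over three replicas.

Section 2 defines the model and states the inequality. Sections 3 and 4
introduce an auxiliary system and its equations of motion, and sections 5 and
6 prove $(i)$. Section 7 treats the equation of state and section 8 the
Hessian. Section 9 discusses the sharpness of the bound.

\section{The model and the variational functional}

On a finite periodic lattice $\Lambda$ of dimension $D$ we take
\be
{\cal H}=\frac12\sum_{x,x'}\epsilon_{x-x'}\,\vec\omega(x)\cdot\vec\omega(x')
+\sum_x V(x,\vec\omega(x)),\qquad \vec\omega(x)\in\mathbb R^N .
\label{model}
\ee
The elastic kernel has Fourier transform $\epsilon(q)=\epsilon(-q)>0$, for
example the lattice form of $q^2+\mu$. The potentials $V(x,\cdot)$ are
independent centred Gaussian fields with
\be
\tfrac12\,\overline{[V(x,\vec\omega)-V(x,\vec\omega')]^2}
=Nf\big([\vec\omega-\vec\omega']^2/N\big).
\ee
We only ask that $f$ be continuous and that such a field exist for the given
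$N$. This covers the power laws of MP, and also $f(y)\propto1-\cos\sqrt y$ at
$N=1$.

It is simpler to treat the more general integral
\be
Z=\int_{\mathbb R^m}du\;e^{-\frac12u\cdot Au+W(u)},\qquad
\tfrac12\,\overline{[W(u)-W(u')]^2}=v(u-u').
\ee
Here $A$ is a positive definite matrix, $W$ is a measurable centred Gaussian
field, and $v$ is continuous. We write $Z_0$ for the value at $W=0$. The
manifold has $m=N|\Lambda|$, $A=\beta\epsilon$ and $W=-\beta\sum_xV$.

A trial state with $R$ steps consists of box sizes and of {\it commuting}
symmetric matrices,
\be
0=p_0<p_1<\dots<p_{R+1}=1,\qquad A=T_1\le T_2\le\dots\le T_{R+1}.
\ee
The $T_r$ are the replica Fourier components of the inverse trial propagator.
With $T_{R+2}^{-1}\equiv0$, put
\be
\Delta p_r=p_{r+1}-p_r,\qquad
C_r=\sum_{t=r+1}^{R+1}\frac{T_t^{-1}-T_{t+1}^{-1}}{p_t},\qquad r=0,\dots,R .
\ee
In the trial state, the difference of two replicas with overlap $r$ has
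covariance $2C_r$. Let $\hat v(C)$ be the average of $v$ over a centred
Gaussian vector of covariance $2C$. For a sequence of matrices
$X_1,\dots,X_{R+1}$ we use the notations
\be
L(X)=\Tr\Big[\ln X_{R+1}-\sum_{r=1}^R\frac{\ln X_{r+1}-\ln X_r}{p_r}\Big],
\qquad X^\circ_r=\sum_{t=1}^r\frac{X_{t+1}-X_t}{p_t}.
\ee
For a function $\varphi_r$ of the overlap we write
$\varphi_\av=\sum_{r=0}^R\Delta p_r\,\varphi_r$. Summation by parts gives
\be
X_{r+1}-X_1=\sum_{t<r}\Delta p_t\,(X_r^\circ-X_t^\circ),\qquad
X_{R+1}-X_1=X^\circ_R-X^\circ_\av .
\label{parts}
\ee

{\it We shall prove that, for every trial state,}
\be
\boxed{\;\overline{\ln\frac Z{Z_0}}\;\le\;\Phi\equiv\frac12\Big[\Tr\ln A-L(T)
-\Tr(AC_0-1)+\sum_{r=0}^R\Delta p_r\,\hat v(C_r)\Big].\;}
\label{main}
\ee
The right hand side is the MP functional, that is, the Gibbs-Bogoliubov
expression divided by $n$ and continued to $n=0$. Indeed $L(T)$ is the
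continuation of $\frac1n\Tr\ln$ for a Parisi matrix, and a sum over $b\ne a$
becomes $-\sum_r\Delta p_r$.

We choose coordinates in which all the $T_r$ are diagonal. By continuity of
$\Phi$ we may assume that each diagonal entry increases strictly with $r$.
Until the end of section 6 we also take $W$ to be a finite sum,
\be
W(u)=\sum_k\sqrt{\nu_k}\,(a_k\cos k\cdot u+a_k'\sin k\cdot u),\qquad
\hat v(C)=\sum_k\nu_k\big(1-e^{-k\cdot Ck}\big),
\label{trig}
\ee
with independent standard Gaussian $a_k,a_k'$. The suprema of $|W|$ and of its
derivatives then have Gaussian tails. This justifies the differentiations,
limits and integrations by parts below.

\section{Hierarchical random fields}

Let $0<K_1\le\dots\le K_{R+1}$ be a second sequence of diagonal matrices, and
put $\Gamma_r=K_r^\circ$. Let $w_\alpha$, $\alpha\in\mathbb N^R$, be the
weights of the Ruelle cascade with parameters $p_1,\dots,p_R$. The overlap
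$\alpha\cap\alpha'\in\{0,\dots,R\}$ is the number of common initial indices.
Attach to each node of depth $r$ an independent centred Gaussian vector
$\eta_r$ of covariance $(K_{r+1}-K_r)/p_r$. Let $h_\alpha$ be their sum along
the branch $\alpha$, so that $h_\alpha$ and $h_{\alpha'}$ have covariance
$\Gamma_{\alpha\cap\alpha'}$. All of this is independent of $W$. For $R=0$
there is a single $\alpha$ and $h=0$.

The auxiliary system is defined by
\be
\Psi=\overline{\ln\sum_\alpha w_\alpha\int du\,
\exp\big[-\tfrac12u\cdot K_{R+1}u+h_\alpha\cdot u+W(u)\big]}.
\label{Psi}
\ee
The bracket $\langle\cdot\rangle$ denotes the average over independent samples
$(\alpha^1,u^1)$, $(\alpha^2,u^2),\dots$ from its Gibbs measure, {\it followed
by the average over $w$, $h$ and $W$}. We abbreviate
$\varphi_{\alpha^a\cap\alpha^b}$ as $\varphi_{ab}$.

We use two standard properties of the cascade, applied at fixed $W$
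(\cite{BS}; \cite{Pan}, chapters 2 and 4).
\begin{itemize}
\item[$(a)$] The mean of $\ln\sum_\alpha w_\alpha e^{Y_{R+1}(h_\alpha)}$ is
$Y_1(0)$, where $Y_r(h)=p_r^{-1}\ln{\rm E}\,e^{p_rY_{r+1}(h+\eta_r)}$.
\item[$(b)$] After multiplication by $e^{Y_{R+1}(h_\alpha)}$, normalization
and relabelling of the tree, the weights are again a cascade with the same
parameters. They are independent of the relabelled fields, which form a
branching Markov chain.
\end{itemize}
By $(b)$, given all the overlaps, the law of $u^1,\dots,u^k$ depends only on
the overlaps among these $k$ replicas. The Ghirlanda-Guerra identities
\cite{GG,Pan} of the cascade therefore hold in the form
\be
k\,\langle O\,\varphi_{1,k+1}\rangle
=\Big\langle O\Big(\varphi_\av+\sum_{l=2}^k\varphi_{1l}\Big)\Big\rangle ,
\label{GG}
\ee
for any function $O$ of $u^1,\dots,u^k$ and of their overlaps.

To evaluate $(a)$, set $K_{R+2}^{-1}=0$, $\ell_{R+2}=W$ and
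\be
\ell_r(u)=\frac1{p_r}\ln{\rm E}\,e^{p_r\ell_{r+1}(u+\xi_r)},\qquad
{\rm Cov}\,\xi_r=\frac{K_r^{-1}-K_{r+1}^{-1}}{p_r},
\label{rec}
\ee
with centred Gaussian $\xi_r$. Completing the square at each level gives
\[
Y_r(h)=\tfrac12h\cdot K_r^{-1}h+\ell_r(K_r^{-1}h)+c_r ,
\]
where $c_{R+1}=\frac12\Tr\ln(2\pi K_{R+1}^{-1})$ and
$c_r-c_{r+1}=\frac1{2p_r}\Tr\ln(K_{r+1}K_r^{-1})$. Hence
\be
2\Psi=m\ln2\pi-L(K)+2{\cal F},\qquad{\cal F}\equiv\overline{\ell_1(0)}.
\label{calF}
\ee
When every $K_r$ equals $A$, we have ${\cal F}=\overline{\ln(Z/Z_0)}$.

\section{The equations of motion}

Fix a coordinate $j$. Write $z_a=u^a_j$, $z_{ab}=z_a-z_b$ and
$\partial=\partial/\partial u_j$. In formulae involving these symbols, a
diagonal matrix stands for its $j$th entry. Define
\be
d_{ab}=-\partial v(u^a-u^b)-\Gamma_{ab}\,z_{ab}.
\ee
Since $v$ is even, $d_{ab}=-d_{ba}$. This antisymmetry is what will replace
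convexity.

Let $U(\alpha,u)=h_\alpha\cdot u+W(u)$. The covariance of $\partial U$ at
replica 1 with $U$ at replica $l$ is $d_{1l}+\Gamma_{1l}z_1$ for $l\ne1$, and
$\Gamma_Rz_1$ for $l=1$. Let $O$ be a smooth function of $k$ replicas, of
polynomial growth together with its derivatives. Integration by parts in $z_1$
gives
\[
\Big\langle\frac{\partial O}{\partial z_1}
+O\,\big[\partial U(\alpha^1,u^1)-K_{R+1}z_1\big]\Big\rangle=0 .
\]
Gaussian integration by parts replaces $\partial U$ in this average by
\[
\Big(\Gamma_R+\sum_{l=2}^k\Gamma_{1l}-k\,\Gamma_{1,k+1}\Big)z_1
+\sum_{l=2}^kd_{1l}-k\,d_{1,k+1}.
\]
By (\ref{GG}) the coefficient of $z_1$ may be replaced by
$\Gamma_R-\Gamma_\av$, which is $K_{R+1}-K_1$ by (\ref{parts}). Thus
\be
\Big\langle\frac{\partial O}{\partial z_1}
+O\Big(-K_1z_1+\sum_{l=2}^kd_{1l}-k\,d_{1,k+1}\Big)\Big\rangle=0 .
\label{SD}
\ee

For antisymmetric functions $a,b$ of two replicas, exchangeability gives
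\be
(a|b)\equiv\langle a_{12}(b_{12}-2b_{13})\rangle
=\tfrac13\big\langle(a_{12}+a_{23}+a_{31})(b_{12}+b_{23}+b_{31})\big\rangle .
\label{form}
\ee
This bilinear form is therefore symmetric and {\it non-negative}. We need
(\ref{SD}) for $O=z_1$ and for $O=a_{12}$:
\begin{align}
\langle z_1d_{12}\rangle&=1-K_1\langle z_1^2\rangle ,\label{SD1}\\
(a|d)&=K_1\langle z_1a_{12}\rangle
-\langle\partial a_{12}/\partial z_1\rangle .\label{SD2}
\end{align}

\section{A monotonic flow}

Suppose that $K_1=T_1$ and put $\tau_r=T_r^\circ$. Twice the error of the
variational formula for the auxiliary system is
\be
{\cal E}=L(K)-L(T)+\sum_{r=0}^R\Delta p_r
\big\{\hat v(C_r)-\Tr(\tau_r-\Gamma_r)C_r\big\}-2{\cal F}.
\label{E}
\ee
For a diagonal matrix $g$ with $0\le g<T_{R+1}^{-1}$, deform the data into
\be
T_r(g)=(T_r^{-1}-g)^{-1},\qquad K_r(g)=K_r+T_r(g)-T_r,\qquad
W_g=e^{\frac12\nabla\cdot g\nabla}\,W .
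\label{flow}
\ee
The field $W_g$ is again of the form (\ref{trig}), with $\nu_k$ replaced by
$\nu_ke^{-k\cdot gk}$. We call $v_g$ the corresponding function $v$.

A dot will denote $\partial/\partial g_j$, and the argument $g$ of $T$ and $K$
is omitted. We have $\dot K_r=\dot T_r=T_r^2$, which increases strictly with
$r$. So $K_r$ increases strictly with $r$ for $g>0$, and the system of section
3 remains well defined. The equality $K_1=T_1$ and the differences
$\tau_r-\Gamma_r$ are preserved.

\medskip\noindent
$(i)$ {\it The derivative of the error.} Under (\ref{flow}), $C_r$ becomes
$C_r-g$ and $\hat v(C_r)$ becomes $\hat v(C_r)-\hat v(g)$. By (\ref{calF}),
\[
{\cal E}(g)={\rm const}-2\Psi-L(T)-\hat v(g)+\Tr g\,(\tau_\av-\Gamma_\av).
\]
The derivative of $\hat v(g)$ is $\partial^2v_g(0)$. That of $L(T)$ is
$T_{R+1}-\tau_R=K_1-\tau_\av$. Gaussian integration by parts in $h$ gives
\[
2\dot\Psi=(\dot\Gamma_R-\dot K_{R+1})\langle z_1^2\rangle
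-\langle\dot\Gamma_{12}z_1z_2\rangle+\langle\partial^2W_g(u^1)\rangle .
\]
Here $\dot\Gamma_R-\dot K_{R+1}=\dot\Gamma_\av-K_1^2$ by (\ref{parts}), and
$\dot\Gamma_\av\langle z_1^2\rangle=\langle\dot\Gamma_{12}z_1^2\rangle$ by
(\ref{GG}). Integration by parts in $W$ turns the last term into
$\langle\partial^2v_g(u^1-u^2)\rangle-\partial^2v_g(0)$. Collecting terms,
\be
-\dot{\cal E}=\tfrac12\langle\dot\Gamma_{12}z_{12}^2\rangle
-K_1^2\langle z_1^2\rangle+\langle\partial^2v_g(u^1-u^2)\rangle
+K_1+\Gamma_\av-2\tau_\av .
\label{Edot}
\ee

\medskip\noindent
$(ii)$ {\it Completing the square.} Let $b_{12}=\tau_{12}z_{12}$ and $e=d+b$.
Then $(e|e)=(b|b)+(d+2b\,|\,d)$. Use (\ref{SD2}) with $a=d+2b$, then
(\ref{SD1}) and $2\langle z_1b_{12}\rangle=\langle\tau_{12}z_{12}^2\rangle$.
This gives
\begin{align}
(e|e)={}&(b|b)+K_1\langle\tau_{12}z_{12}^2\rangle
-K_1^2\langle z_1^2\rangle\nonumber\\
&+\langle\partial^2v_g(u^1-u^2)\rangle+K_1+\Gamma_\av-2\tau_\av .
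\label{ee}
\end{align}

It remains to compute $(b|b)$. The sum $b_{12}+b_{23}+b_{31}$ vanishes when
the three overlaps are equal. Otherwise, by ultrametricity, one pair, say
$(1,2)$, has overlap $r$ and the other two pairs have a common overlap $t<r$.
The sum is then $(\tau_r-\tau_t)z_{12}$. Given $u^1$, $u^2$ and $r$, this value
of $t$ has probability $\Delta p_t/2$ by (\ref{GG}). The three choices of the
pair cancel the factor $1/3$ in (\ref{form}). Hence
\be
(b|b)+K_1\langle\tau_{12}z_{12}^2\rangle=\tfrac12\langle S_{12}z_{12}^2\rangle,
\qquad S_r=2T_1\tau_r+\sum_{t<r}\Delta p_t\,(\tau_r-\tau_t)^2 .
\ee
Now $S_0=\dot\Gamma_0=0$, and by (\ref{parts})
\begin{align*}
S_r-S_{r-1}&=(\tau_r-\tau_{r-1})\big[2T_1+(T_{r+1}-T_1)+(T_r-T_1)\big]\\
&=\frac{T_{r+1}^2-T_r^2}{p_r}=\dot\Gamma_r-\dot\Gamma_{r-1}.
\end{align*}
So $S=\dot\Gamma$, and (\ref{ee}) coincides with (\ref{Edot}). For every
coordinate $j$ we have obtained
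\be
\frac{\partial{\cal E}}{\partial g_j}
=-\frac13\big\langle(e_{12}+e_{23}+e_{31})^2\big\rangle\le0,
\label{mono}
\ee
where $e_{12}=(\tau_{12}-\Gamma_{12})z_{12}-\partial v_g(u^1-u^2)$.

\section{Removing the steps: the variational inequality}

We show by induction on $R$ that ${\cal E}\ge0$ for all data allowed in
(\ref{E}). Let $g$ run along the segment from $0$ to the initial value of
$T_{R+1}^{-1}$. By (\ref{mono}), ${\cal E}$ is at least its limit at the end of
the segment. In that limit $T_{R+1}^{-1}$, $K_{R+1}^{-1}$ and $C_R$ vanish, and
$K_{R+1}T_{R+1}^{-1}\to1$. The matrices with $r\le R$ stay finite.

If $R=0$, then $K=T$ and ${\cal F}\to\overline{W_g(0)}=0$, so the limit of
${\cal E}$ is zero.

If $R\ge1$, define from the limiting values a system with $R-1$ steps:
\be
p_r'=p_r/p_R,\qquad T_r'=p_RT_r,\qquad K_r'=p_RK_r\quad(r\le R),
\qquad W'=p_RW_g .
\ee
In (\ref{rec}) the last level has become trivial, and $\ell_r'=p_R\ell_r$.
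Thus ${\cal F}'=p_R{\cal F}$. The definition of $L$ gives
$L'(K')-L'(T')=p_R\lim[L(K)-L(T)]$. Finally $C_r'=C_r$ and
$\Delta p'_r=\Delta p_r/p_R$, while $\hat v$ and $\tau_r-\Gamma_r$ are
multiplied by $p_R^2$. The limit of ${\cal E}$ is therefore ${\cal E}'/p_R$,
which is non-negative by the induction hypothesis.

Now take $K_r=A$ for all $r$, so that $\Gamma=0$ and $L(K)=\Tr\ln A$. We have
\[
\sum_{r\ge t}\Delta p_r\,C_r=T_{t+1}^{-1}-p_tC_t,\qquad
\frac{T_{t+1}-T_t}{p_t}\,T_{t+1}^{-1}=T_t(C_{t-1}-C_t),
\]
and hence
\[
\sum_r\Delta p_r\,\tau_rC_r=\sum_{t=1}^R(T_tC_{t-1}-T_{t+1}C_t)=AC_0-1 .
\]
So ${\cal E}=2[\Phi-\overline{\ln(Z/Z_0)}]$, and (\ref{main}) is proved for the
fields (\ref{trig}).

A general $v$ has the representation \cite{Yaglom}
\be
v(u)=v_2(u)+\int(1-\cos k\cdot u)\,\nu(dk),\qquad
\int\min(1,k^2)\,\nu(dk)<\infty,
\label{LK}
\ee
with $v_2$ a non-negative quadratic form. It is thus a locally uniform limit of
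functions $v_i$ belonging to fields $W_i$ of type (\ref{trig}). Since
$\sqrt{v_i}$ is subadditive, $v_i(u)\le c(1+u^2)$ uniformly in $i$. Therefore
$\Phi_i\to\Phi$.

Let $Z^B$ be the integral restricted to a ball $B$. Along the interpolation
$\sqrt t\,W+\sqrt{1-t}\,W_i$, with independent fields, the derivative of
$\overline{\ln Z^B}$ is $\frac12\langle(v-v_i)(u^1-u^2)\rangle$. So
\[
\overline{\ln(Z^B/Z_0)}\le\Phi_i+\tfrac12\sup_{B-B}|v-v_i| .
\]
Let $i\to\infty$, and then let $B$ increase to $\mathbb R^m$. Monotone
convergence completes the proof of (\ref{main}).

\section{The best bound and the equation of state}

We return to the manifold (\ref{model}). Sums $\sum_q$ are divided by
$|\Lambda|$, and $I_j(s)=\sum_q[\epsilon(q)+s]^{-j}$. The MP states are
\be
T_r=\beta/\hat G_r,\qquad\hat G_r(q)=\frac1{\epsilon(q)+s_r},\qquad
0=s_1\le\dots\le s_{R+1},
\ee
where $s_r$ is $-\hat\sigma_r$ in the notation of CDT. These matrices commute.
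With $y_r=2\sum_qC_r(q)$ we have
$\hat v(C_r)=\beta^2N|\Lambda|\,\hat f(y_r)$. Here $\hat f(y)$ is the mean of
$f(y\,\vec\xi^{\,2}/N)$ over a standard Gaussian $\vec\xi\in\mathbb R^N$.

By (\ref{LK}), $\hat f(y)$ is a linear term plus
$N^{-1}\int(1-e^{-k^2y/2})\,\nu(dk)$. We leave aside the pure random force
$\nu=0$. Then $\hat f$ is smooth for $y>0$, and
\be
\hat f''<0,\qquad\lim_{y\to0}y^2\hat f''(y)=0,\qquad
\lim_{y\to\infty}\hat f''(y)=0 .
\label{fhat}
\ee
The same properties hold at $N=\infty$, with $\hat f=f$, if the potential
exists for all $N$ \cite{Sch}.

We describe a state by the distribution $P=\sum_r\Delta p_r\,\delta_{y_r}$ of
the squared distance between two replicas. Define $\chi$ and $s$ by
\be
\chi(y)=\frac\beta2\int\min(y,y')\,P(dy')=I_1(s(y)).
\label{chi}
\ee
The function $\chi$ is concave, with slope $\beta p_r/2$ on $(y_r,y_{r-1})$.
It follows that $s(y_r)=s_{r+1}$ and that $P$ has mean $y_*=2I_1(0)/\beta$.
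Conversely, every finitely supported $P$ on $(0,\infty)$ with this mean comes
from an MP state.

Let $s_*(y)$ be the function $s$ for $P=\delta_{y_*}$, and let
\[
J(s)=\int_0^ss'I_2(s')\,ds'
=\sum_q\Big[\ln\Big(1+\frac s{\epsilon(q)}\Big)-\frac s{\epsilon(q)+s}\Big].
\]
Per degree of freedom, the first three terms in the bracket of (\ref{main})
add up to $\sum_{r=1}^R[J(s_{r+1})-J(s_r)]/p_r-J(s_{R+1})$. Changing variables
from $s$ to $y$ gives
\be
\frac{\Phi}{N|\Lambda|}=\phi(P)\equiv\frac\beta4\int_0^\infty[s(y)-s_*(y)]\,dy
+\frac{\beta^2}2\int\hat f\,dP .
\label{phi}
\ee
Since $s\ge s_*$ by Jensen's inequality, this defines $\phi(P)\in[0,\infty]$
for every probability $P$ on $[0,\infty)$ with mean $y_*$. Discrete, continuous
and mixed breaking are all included.

\medskip\noindent
$(i)$ {\it There is a unique minimizer.} A minimizing sequence is tight. Along
a weakly convergent subsequence $\chi$ converges pointwise, and both terms of
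(\ref{phi}) are lower semicontinuous. The limit still has mean $y_*$, for
otherwise $s(y)$ would be bounded away from zero and $\phi$ would be infinite.
It is therefore a minimizer. It is unique because $\chi$ is linear in $P$ and
determines $P$, while $s$ is a strictly convex function of $\chi$.

From now on $P$ is this minimizer. It has no atom at $0$. Indeed
$s=1/\chi+O(1)$, so such an atom would make $s-s_*$ of order $1/y$ near $0$.

\medskip\noindent
$(ii)$ {\it It solves the equation of state.} For an admissible variation of
$\chi$ with compact support in $(0,\infty)$,
\be
\delta\phi=\frac\beta4\int\rho(y)\,\delta\chi(y)\,dy,\qquad
\rho(y)=4|\hat f''(y)|-\frac1{I_2(s(y))}.
\label{rho}
\ee
The function $\rho$ is continuous. Transport $P$ by $y\mapsto y+t\psi(y)$,
where $\psi$ is continuous, has compact support in $(0,\infty)$, and satisfies
$\int\psi\,dP=0$. To first order in $t$,
$\delta\chi(y)=\frac{\beta t}2\int_{y'<y}\psi\,dP$. Both signs of $t$ are
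allowed, so a primitive of $\rho$ is constant on the support of $P$:
\be
\int_y^{y'}\rho=0\qquad\mbox{for all positive }y,y'\in{\rm supp}\,P .
\label{state}
\ee
For consecutive atoms this is the MP equation of state,
\[
\frac{s_{r+1}-s_r}{p_r}=2\beta\,[\hat f'(y_r)-\hat f'(y_{r-1})].
\]
At a non-isolated point of the support it gives the marginality condition
$\rho=0$.

By (\ref{fhat}) and the bounds $I_2(s(y))\le I_2(0)$ and
$I_2(s(y))\le|\Lambda|\beta^2y^2/4$, $\rho$ is negative near $0$ and near
$\infty$. By (\ref{state}) each of these two regions contains at most one point
of the support. The support is thus a compact subset of $(0,\infty)$.

\medskip\noindent
$(iii)$ {\it It satisfies $\rho\le0$ on its whole support.} Let $y$ be in the
support. Replace $\chi$ by its chord on a small interval around $y$. This is
again an admissible concave function, and the change $\delta\chi$ is
non-positive and not identically zero. If $\rho(y)$ were positive,
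(\ref{rho}) would give $\delta\phi<0$. Therefore
\be
\lambda(y)\equiv\frac1{2|\hat f''(y)|}-2I_2(s(y))\ge0,\qquad
y\in{\rm supp}\,P .
\label{lam}
\ee

\medskip\noindent
$(iv)$ {\it Discretization.} Choose levels $y_0>\dots>y_R$ in the support,
including its two ends, and interpolate $\chi$ linearly between them. This
gives an $R$-step state which keeps the exact values $s_{r+1}=s(y_r)$. If the
support is finite and all its points are taken, the state is $P$ itself. In
general $\chi$ converges uniformly as the levels become dense in the support,
and $\phi$ converges to $\phi(P)$. From (\ref{main}), the free energy per site
and per component therefore obeys
\be
F_N\equiv-\frac{\overline{\ln(Z/Z_0)}}{\beta N|\Lambda|}
\;\ge\;-\frac1\beta\min\phi .
\label{best}
\ee
This justifies the rule of maximizing the variational free energy.

\section{Hessian eigenvalues: replicon and longitudinal anomalous sectors}

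As in CDT, the Hessian is written for $R$ steps, and continuous breaking is
understood as a limit. We use any of the discretizations just described. We
take the block decomposition from \cite{CDT,TDK}, with $\hat f$ in place of
$f$. At momentum $Q$ it reads as follows.

The replicon eigenvalues are, for $k,l\ge r+1$,
\be
\lambda_Q(r;k,l)=\frac1{2|\hat f''(y_r)|}
-\sum_q\big[\hat G_k(q)\hat G_l(Q-q)+\hat G_l(q)\hat G_k(Q-q)\big].
\ee
The longitudinal anomalous eigenvalues are those of the matrices
\be
M^{(k)}_{rt}=\Lambda_k(r)\,\delta_{rt}+2B_k(\max(r,t))\,\Delta_k(t),
\qquad0\le r,t\le R,
\ee
for $k=0,\dots,R+1$. Here $\Lambda_k(r)=\lambda_Q(r;\max(k,r+1),r+1)$. The
weight $\Delta_k(t)$ equals $\frac12(p_t-p_{t+1})$, $\frac12(p_t-2p_{t+1})$ or
$p_t-p_{t+1}$, according as $t<k-1$, $t=k-1$ or $t>k-1$. It is always negative.
The kernel is
\begin{align}
-B_k(t)&=\sum_q\sum_{j=\max(t+1,k)}^{R+1}p_j\,(\Pi_j-\Pi_{j-1}),\\
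\Pi_j&=[G_j(q)-G_t(q)]\,[G_j(Q-q)-G_t(Q-q)],\nonumber
\end{align}
where $G_j-G_{j-1}=(\hat G_j-\hat G_{j+1})/p_j\ge0$ and $\hat G_{R+2}=0$.

In the replicon sector $\hat G_k,\hat G_l\le\hat G_{r+1}$. The Cauchy-Schwarz
inequality gives
\[
\lambda_Q(r;k,l)\ge\lambda_0(r;r+1,r+1)=\lambda(y_r).
\]

That the other sector lies above the bottom of the replicon spectrum was found
by CDT. Here is a short proof. For $j>t$ the increment $\Pi_j-\Pi_{j-1}$ is
non-negative and non-increasing in $t$, and hence so is $-B_k(t)$. The matrix
$-B_k(\max(r,t))$ is then a non-negative combination of the rank one matrices
${\bf 1}_{r\le j}{\bf 1}_{t\le j}$. After conjugation by $|\Delta_k|^{1/2}$,
$M^{(k)}$ is the diagonal matrix $\Lambda_k$ plus a positive semidefinite one.

Together with (\ref{lam}), this shows that {\it the whole spectrum is real,
and its minimum over all sectors and momenta is}
\be
\lambda_{\min}=\min_r\lambda(y_r)\ge0 .
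\label{stab}
\ee
The minimum is zero as soon as one of the levels is a non-isolated point of the
support. CDT obtained the sign from the equality $\rho=0$, which is available
only for continuous breaking. The inequality (\ref{lam}) also covers isolated
levels, and needs no explicit solution. This removes the restrictions on $D$
and on the correlator. Since $P$ is a probability, the breakpoint also never
leaves $[0,1]$, a difficulty noted by CDT for $D>2$.

\section{Sharpness of the bound}

\noindent
$(i)$ {\it Large $N$.} Let $f$ be a non-linear correlator that is allowed for
all $N$. Let $\phi_\infty$ be (\ref{phi}) with $f$ in place of $\hat f$, and let
$P_\infty$ be its minimizer. Put $F_\infty=-\phi_\infty(P_\infty)/\beta$. Using
$P_\infty$ as a trial state at finite $N$ gives
\be
F_N-F_\infty\ge\frac\beta2\int(f-\hat f)\,dP_\infty
=\frac\beta{2N}\int y^2|f''(y)|\,dP_\infty+o(1/N).
\label{gap}
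\ee
The expansion holds because $\vec\xi^{\,2}/N$ has variance $2/N$. The middle
term is strictly positive for every $N$, since $f$ is strictly concave. So the
sum of all corrections to the MP saddle point has a definite sign, and it is at
least of order $1/N$. No $1/N$ expansion of $F_N$ has been assumed.

Ben Arous and Kivimae treat nearest neighbour elasticity with a mass, and
$f(y)=\int(1-e^{-\kappa y})\,\nu(d\kappa)$, where $\nu$ is finite and has an
exponential moment. They prove \cite{BK2} that $\lim F_N$ is given by their
Parisi functional at a certain radius $q$ and overlap distribution. In the
variable $y=2(q-\mbox{overlap})$, this says that
$\lim F_N=-\phi_\infty(P)/\beta$ for some $P$ of mean $y_*$. Hence
$\lim F_N\le F_\infty$, and (\ref{gap}) gives equality. For these models
(\ref{best}) is thus saturated as $N\to\infty$, at every temperature.

\medskip\noindent
$(ii)$ {\it A solvable case at $N=1$.} Take a single site, $\epsilon=1$, and
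$V$ a two-sided Brownian motion. Then $\hat f(y)=\sqrt{y/2\pi}$. Choose
$\chi=\min(\beta y/2,\chi_0)$, with $\chi_0=\min(1,(2\pi)^{1/4}y^{3/4})$. Then
$s-s_*\le1/\chi_0-1$ and $\frac\beta2\int\hat f\,dP=\int|\hat f''|\chi\,dy$.
Letting $\beta\to\infty$ in (\ref{best}),
\[
\overline{\max_\omega\big[V(\omega)-\tfrac12\omega^2\big]}
\le\int_0^\infty\Big[\frac14\Big(\frac1{\chi_0}-1\Big)+|\hat f''|\chi_0\Big]dy
=\frac94(2\pi)^{-1/3}\simeq1.22 .
\]
The exact value is $0.996\ldots$ \cite{JLM}.

\section{Conclusions}

The Gaussian method with replica symmetry breaking is a true variational
principle at every $N$, with the inequality opposite to that of Gibbs and
Bogoliubov. The bound holds in each finite volume without error term, so it
passes to the thermodynamic limit. The best MP state is unique, and it is
stable in all sectors of the Hessian and in all dimensions.

The proof of (\ref{main}) uses that the potential is Gaussian with stationary
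increments, and that the trial matrices commute. It does not cover disorder
correlated along the manifold, such as columnar defects. The bound concerns the
free energy only. It does not assert that replica symmetry is broken at finite
$N$, or that the variational roughness exponents are exact.

\end{document}
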